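# Optimal Constant-Composition Codes of Weight Three Without Group Divisible Designs

Claude

*Autonomous unpublished manuscript*

*Abstract*—Chee, Ge, and Ling determined the sizes of optimal constant-composition codes of weight three, apart from four cases, using group divisible codes, several existence theorems for designs, and many computer searches. We give an elementary proof of their theorem. The ternary codes come from one commutative quasigroup and one exchange of four codewords for five. The quaternary codes of distance three come from prolonging a linear Latin square. Those of distance four come from one doubling construction and a short table. The upper bounds for distance four and lengths five to eight, previously obtained by computer, are proved by hand.

## I. INTRODUCTION

In a constant-composition code, each symbol occurs equally often in all codewords. Weight three is the first weight at which the maximum size of such a code is hard to find. The answer was given by Chee, Ge, and Ling [1], building on [2] and [3]. Our purpose is to reach the same answer by a simpler route. We regard a codeword as a small directed graph, and we construct codes by using up the available arcs.

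We first fix notation. A code of length $n$ has its coordinates indexed by a set of $n$ *points*. A word has *composition* $\bar w=[w_1,\ldots,w_{q-1}]$ if each nonzero symbol $j$ occurs in it $w_j$ times. An $(n,d,\bar w)_q$-*code* is a set of such words with pairwise Hamming distance at least $d$. Its largest possible size is $A_q(n,d,\bar w)$.

A word of composition $[2,1]$ is written $\langle a,b;c\rangle$, where $a$ and $b$ carry the symbol 1. A word of composition $[1,1,1]$ is written $\langle a_0,a_1,a_2\rangle$, and $a_i$ is said to be in *position* $i\in\mathbb Z_3$.

## II. STATE OF AFFAIRS

Svanström [3] found the upper bounds on $A_3(n,4,[2,1])$ and attained them for even $n$. Chee, Ling, Ling, and Shen [2] settled $n\equiv1\pmod 4$, distance five, and all sufficiently large lengths. The other lengths were treated in [1], except for $A_4(n,4,[1,1,1])$ with $n\in\{9,13,15,17\}$. The proofs in [1] and [2] rest on pairwise balanced designs, group divisible designs, frames, and transversal designs. Later work quotes the theorem in this form [4] or gives asymptotic results by decomposing edge-colored digraphs [5]. We know of no other complete proof.

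We assume only the following results.

1. König's theorem: a bipartite multigraph of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors.
2. If $q\equiv3\pmod4$, exactly $(q-3)/4$ elements $t\in\mathbb F_q$ have both $t$ and $t+1$ nonzero squares.
3. There are six simple cubic graphs on eight vertices [11]. They are listed in Section VII-D.
4. $A_4(5,3,[1,1,1])=18$ and $A_4(6,3,[1,1,1])=28$. These two values were found by exhaustive search in [2, Lemma 12], and [1] also takes them from there.

No result of [1] is assumed. A few explicit codes are borrowed from it and are written out below.

Several of our tools are classical. The digraph viewpoint appears in [5] and, for digraphs on three vertices, in [6]. The quasigroups of Section V are those of Bose and Skolem [7]. Difference triples go back to Heffter, and Theorem 3.1 adapts the usual doubling of triple systems [8]. Prolongation is a standard operation on Latin squares [9].

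## III. LABELED ARCS AND DIFFERENCE SYSTEMS

In Sections III, IV, and VII, a *code* is an $(n,4,[1,1,1])_4$-code.

### A. Labeled Arcs

The word $\langle a_0,a_1,a_2\rangle$ has the three arcs $a_i\to a_{i+1}$, and the arc $a_i\to a_{i+1}$ has *label* $i$.

*Proposition 3.1:* A set of words is a code if and only if

- (C1) its supports are distinct;
- (C2) no arc occurs twice with the same label;
- (C3) arcs $x\to y$ and $y\to x$ never occur with different labels.

A code of length $n$ has at most $n\lfloor(n-1)/2\rfloor$ words.

*Proof:* Two words are at distance less than four exactly when they have the same support, or they share two points and one of these has the same position in both. The second alternative is the failure of (C2) or (C3). Thus the words with a given point in a given position are otherwise disjoint, and there are at most $\lfloor(n-1)/2\rfloor$ of them. □

A code is *complete* if $n$ is odd and it has $\binom n2$ words. It is *regular* if it is preserved by a group acting regularly on the points.

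### B. Difference Systems

Let $A$ be an abelian group of order $n$, cyclic if $n$ is even. A *difference system* in $A$ is a set of $\lfloor(n-1)/2\rfloor$ distinct multisets $\{u,v,w\}$ of nonzero elements such that

- each has sum zero, and none is constant;
- no element occurs more than three times in all;
- $d$ and $-d$ do not both occur, except that an element of order two may occur once.

*Proposition 3.2:* A difference system gives a regular code with $n\lfloor(n-1)/2\rfloor$ words.

*Proof:* Apply König's theorem to the incidences between triples and elements. It orders each triple as $(u_0,u_1,u_2)$ so that no element occurs twice in one position. Take the words $\langle x,x+u_0,x+u_0+u_1\rangle$ for $x\in A$. Conditions (C2) and (C3) are immediate. A support determines the direction of at least two of its sides, and hence its cyclic sequence of differences. This sequence is not constant, so it determines the word. □

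The first part of the next proposition is a variant of [1, Theorem 7.2].

*Proposition 3.3:*

i) If $q\equiv3\pmod4$ is a prime power and $q\ge11$, then $\mathbb F_q$ has a difference system.

ii) If a group $A$ of odd order has a difference system, then so does $A\times\mathbb Z_{11}$.

*Proof:* i) There are $(q+1)/4\ge3$ elements $t$ for which $t$ and $-1-t$ are nonzero squares. Choose one with $t^2+t+1\ne0$, and multiply $\{1,t,-1-t\}$ by every nonzero square. These triples are not constant. A square $\lambda\ne1$ has odd order, so it could fix the triple only if that were $\{1,\lambda,\lambda^2\}$ with $\lambda^3=1$. The choice of $t$ excludes this, so the triples are distinct. Each nonzero square occurs three times, and $-1$ is not a square.

ii) Keep the system on $A\times\{0\}$. Add $\{d,d,-2d\}$ for each $d$ whose second coordinate is a nonzero square. Multiplication by $-2$ permutes these elements, since $-2\equiv3^2\pmod{11}$. □

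### C. Doubling

*Theorem 3.1 (Doubling Construction):* Suppose there are a regular complete code of length $v$ and a complete code of length $h$, where $7\le h\le v$. Then there is a complete code of length $2v+h$.

*Proof:* Let the first code have point set $X$, and let $X'$ be a copy of $X$. The group has $(v-1)/2$ orbits on the words. Choose $s=(h-1)/2$ of them. For a word $\langle a,b,c\rangle$ in a chosen orbit, take
$$\langle a,b,c\rangle,\quad\langle a',b',c'\rangle .$$
For every other word, take
$$\langle a,b,c\rangle,\quad\langle a,b',c'\rangle,\quad\langle a',b,c'\rangle,\quad\langle a',b',c\rangle .$$

The orbits of the group on $X\times X$ are the graphs of permutations, any two of which differ at every point. The arcs of label $i$ in the chosen orbits form a set $\Pi_i$ of $s$ such permutations. For $\pi\in\Pi_i$, the arcs $x\to\pi(x)'$ and $x'\to\pi(x)$ of label $i$ are still unused.

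Join each label $i$ to the members of $\Pi_i$. König's theorem splits the edges of this graph into $s$ triples $(\pi_0,\pi_1,\pi_2)$ of distinct permutations, with $\pi_i\in\Pi_i$. Give each triple a new point $\infty$. For all $x$ and $i$, add the word with third point $\infty$ in which $x\to\pi_i(x)'$ has label $i$.

Next adjoin the identity to every $\Pi_i$, and treat the arcs $x'\to\pi(x)$ in the same way. This takes $s+1$ further new points. Finally, put a complete code on the $h$ new points.

The supports are distinct, because the permutations in a triple differ everywhere. Each new point is joined to each old point by three arcs with one direction and distinct labels. Thus (C1)–(C3) hold, and the number of words is
$$4\binom v2-2sv+3vh+\binom h2=\binom{2v+h}2 .\qquad\square$$

## IV. SOME SMALL DIFFERENCE SYSTEMS AND OPTIMAL CODES

*Proposition 4.1:* There are difference systems of orders $4$, $14$, $16$, $25$, $29$, $35$, $37$, $39$, $41$, $45$, $51$, and $55$.

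*Proof:* For the even orders, take the following. The last system comes from [1, Proposition 4.5].

- $\mathbb Z_4$: {1,1,2}.
- $\mathbb Z_{14}$: {1,1,−2}, {5,5,4}, {−3,−3,6}, {4,4,6}, {5,−3,−2}, {1,6,7}.
- $\mathbb Z_{16}$: {1,1,−2}, {5,5,6}, {−3,−3,6}, {−7,−7,−2}, {5,−2,−3}, {1,6,−7}, {4,4,8}.

For the odd orders, use Table I. In each *chain*, every entry is $-2$ times the one before. The chains of a row contain one element of each pair $\pm d$.

Take $\{d,d,-2d\}$ for every entry $d$ that is not last in its chain, together with the extra triples. The extra triples contain the first entry of each chain once and the last entry twice, so a one-entry chain appears three times. Every entry therefore occurs exactly three times. □

**TABLE I.** Difference systems of odd order. Semicolons separate chains.

| Group | Chains | Extra triples |
|---|---|---|
| $\mathbb Z_5^2$ | 20,10; 02,01; 33,44; 24,12; 13,34; 23,14 | {10,01,44} {12,34,14} {24,13,23} {10,33,12} {01,20,34} {44,02,14} |
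| $\mathbb Z_{29}$ | 2; −3; 4,−8,−13; −6,12; 5,−10,−9; −11,−7; 14,1 | {1,2,−3} {2,4,−6} {2,5,−7} {1,12,−13} {12,−9,−3} {14,−11,−3} {−13,−9,−7} |
| $\mathbb Z_{35}$ | 4,−8,16,3; 6,−12; 11,13,9; −17,−1,2; 10,15,5; −14,−7 | {2,5,−7} {3,9,−12} {6,11,−17} {2,10,−12} {3,4,−7} {5,9,−14} |
| $\mathbb Z_{37}$ | 2; 4,−8,16,5,−10,−17,−3; −6,12; 13,11,15,7,−14; −9,18,1 | {1,2,−3} {2,4,−6} {2,12,−14} {12,−9,−3} {1,13,−14} |
| $\mathbb Z_{39}$ | 13; 2,−4; 6,−12,−15,−9; 18,3; −8,16,7,−14; −11,−17,−5; 10,19,1 | {3,6,−9} {13,−9,−4} {18,−4,−14} {2,3,−5} {1,13,−14} {13,−8,−5} {1,10,−11} |
| $\mathbb Z_{41}$ | 7; 1,−2; −4,8,−16; 9,−18,−5; 10,−20; −6,12,17; −14,−13,−15; −11,−19,−3 | {1,10,−11} {−20,−16,−5} {7,−5,−2} {17,−15,−2} {−20,−15,−6} {7,9,−16} {7,−4,−3} {17,−14,−3} |
| $\mathbb Z_{45}$ | 15; 2,−4,8; 16,13,19,7,−14,−17,−11; 22,1; −18,−9; 10,−20,−5; −6,12,21,3 | {3,15,−18} {15,−9,−6} {8,15,22} {1,8,−9} {2,3,−5} {1,10,−11} {16,−5,−11} |
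| $\mathbb Z_{51}$ | −17; 10; 2,−4; 18,15,21,9; −12,24,3,−6; −8,16,19,13,25,1; −20,−11; 22,7; −14,−23,−5 | {18,−12,−6} {2,9,−11} {9,−4,−5} {10,−6,−4} {1,7,−8} {1,10,−11} {22,−17,−5} {7,10,−17} {−17,−20,−14} |
| $\mathbb Z_{55}$ | 2,−4,8,−16,−23,−9,18,19,17,21,13,−26; −3,6,−12; −24,−7,14,27,1; 22,11; 25,5,−10,20,15 | {1,11,−12} {2,22,−24} {11,15,−26} {15,−3,−12} {1,25,−26} |

*Proposition 4.2:* There is a regular complete code of length 21.

*Proof:* Over $\mathbb Z_{21}$, put
$$\tau\langle a,b,c\rangle=\langle b+1,c+1,a+1\rangle,\qquad\mu\langle a,b,c\rangle=\langle4b,4c,4a\rangle .$$
Give an arc $x\to y$ of label $i$ the *type* $(y-x,\ x+i\bmod3)$. Then $\tau$ permutes the 21 labeled arcs of each type cyclically, and $\mu$ sends type $(d,j)$ to $(4d,j-1)$. Consider these words.

| Word | Types of its arcs |
|---|---|
| $\langle0,13,12\rangle$ | (13,0), (20,2), (9,2) |
| $\langle1,0,13\rangle$ | (20,1), (13,1), (9,0) |
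| $\langle6,0,7\rangle$ | (15,0), (7,1), (20,0) |
| $\langle13,2,0\rangle$ | (10,1), (19,0), (13,2) |

Adjoin the images of the first three under $\mu$ and $\mu^2$. The ten words contain each type in $S\times\mathbb Z_3$ once, where $S=\{13,10,19,20,17,5,9,15,18,7\}$ is disjoint from $-S$. Their cyclic difference sequences are distinct and not constant. Their $\tau$-orbits therefore form a complete code.

This code is preserved by $\mu$, since $\mu\tau=\tau^4\mu$ and $\mu\langle13,2,0\rangle=\tau^8\langle13,2,0\rangle$. The maps $\tau^3$ and $\mu\tau^{-1}$ act on points as $x\mapsto x+3$ and $x\mapsto4x-4$. They generate a regular group of order 21. □

## V. DETERMINING THE VALUE OF $A_3(n,4,[2,1])$

Give the word $\langle a,b;c\rangle$ the four unlabeled arcs $a\to b$, $b\to a$, $a\to c$, $b\to c$. Two words are at distance less than four exactly when they share two points, one of which has symbol 1 in both. That is, they share an arc.

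*Theorem 5.1:* $A_3(n,4,[2,1])$ equals $n(n-2)/4$ for even $n$, equals $n(n-1)/4$ for $n\equiv1\pmod4$, and equals $(n-1)^2/4+\lfloor(n-3)/12\rfloor$ for $n\equiv3\pmod4$.

*Proof:* We first recover the bounds of [3]. A code that leaves $L$ arcs unused has $(n(n-1)-L)/4$ words. The number of used arcs leaving any point is even. Hence $L\ge n$ when $n$ is even.

Let $n\equiv3\pmod4$. At most $L/2$ points have an unused outgoing arc. Any other point has symbol 1 in $(n-1)/2$ words, an odd number, so it has an unused incoming arc. Hence $n\le L/2+L$, which gives the stated bound.

For the constructions, let $m=\lfloor n/2\rfloor$. Take the points $x$ and $x'$ for $0\le x<m$, and a point $\infty$ if $n$ is odd. Define
$$x\circ y=f\bigl((x+y)\bmod m\bigr),\qquad f(2s)=s,\quad f(2s+1)=s+\lceil m/2\rceil .$$
This is a commutative quasigroup. So the $m(m-1)$ words
$$\langle x,y;(x\circ y)'\rangle,\quad\langle x',y';x\circ y\rangle\qquad(x<y)$$
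share no arc. They leave unused the arcs $x\to(x\circ x)'$ and $x'\to x\circ x$, and all arcs at $\infty$. This settles even $n$.

Let $n$ be odd and $m=2k$. For $x<k$ we have $x\circ x=(x+k)\circ(x+k)=x$. Adding
$$\langle x,x';\infty\rangle,\quad\langle\infty,x+k;x'\rangle,\quad\langle\infty,(x+k)';x\rangle\qquad(0\le x<k)$$
uses every remaining arc.

Let $n$ and $m$ be odd, so that $x\circ y=(x+y)/2$ modulo $m$. Add $\langle\infty,x';x\rangle$ for even $x$ and $\langle\infty,x;x'\rangle$ for odd $x$. There are now $m^2$ words. The unused arcs are $x\to x'$ and $x\to\infty$ for even $x$, and $x'\to x$ and $x'\to\infty$ for odd $x$. We may therefore replace
$$\langle0,4;2'\rangle,\quad\langle2,4;3'\rangle,\quad\langle1',5';3\rangle,\quad\langle1',3';2\rangle$$
by
$$\langle0,4;\infty\rangle,\quad\langle2,4;2'\rangle,\quad\langle1',5';\infty\rangle,\quad\langle1',3';3\rangle,\quad\langle2,3';\infty\rangle .$$
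Make the same exchange in every block $\{6t,\ldots,6t+5\}$ below $m$. The gain is $\lfloor m/6\rfloor=\lfloor(n-3)/12\rfloor$ words. □

## VI. DETERMINING THE VALUES OF $A_4(n,3,[1,1,1])$ AND $A_4(n,5,[1,1,1])$

Two distinct words are at distance less than three exactly when they agree in two positions or differ by a transposition. Hence $A_4(n,3,[1,1,1])\le n(n-1)$, and $A_4(3,3,[1,1,1])=3$.

*Theorem 6.1:* $A_4(n,3,[1,1,1])=n(n-1)$ for $n=4$ and all $n\ge7$.

*Proof:* Let $R$ be a commutative ring of order $v$ in which $\lambda$, $\lambda\pm1$, $\lambda-2$, and $2\lambda-1$ are units. We may take $\mathbb F_4$ or $\mathbb F_9$ with $\lambda$ outside the prime field, or $\mathbb Z_v$ with $\gcd(v,30)=1$ and $\lambda=3$. Consider the $v(v-1)$ words
$$\langle x,x+d,x+\lambda d\rangle\qquad(x,d\in R,\ d\ne0).$$
Any two positions determine the word. A transposition gives another such word only if $(2\lambda-1)d$, $(\lambda^2-1)d$, or $\lambda(\lambda-2)d$ is zero, which is impossible. This settles length $v$.

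Now let $v$ be odd, and suppose that some length $h<v$ admits $h(h-1)$ words. Choose $h$ nonzero values of $d$ and a new point $\infty_d$ for each. Replace each word $\langle a,b,c\rangle$ belonging to a chosen $d$ by
$$\langle\infty_d,b,c\rangle,\quad\langle a,\infty_d,c\rangle,\quad\langle a,b,\infty_d\rangle,$$
and put the code of length $h$ on the new points. Two positions still determine a word.

A word with the single new point $\infty_d$ keeps one old arc, whose difference is $d$, $(\lambda-1)d$, or $-\lambda d$. A transposition reverses this arc. The three differences are nonzero and have sum zero, and $v$ is odd, so none is the negative of itself or of another. We thus obtain $(v+h)(v+h-1)$ words at distance at least three.

By induction, $h$ may be $0$, $1$, $4$, or any integer with $7\le h<v$. The values $v=7,9,11,13$ then cover $7\le n\le25$. For $n\ge26$, the interval $n/2<v\le n-7$ contains six consecutive integers, and one of them is prime to 30. □

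The next result and its cyclic construction are from [2, Lemma 22].

*Proposition 6.1:* $A_4(n,5,[1,1,1])$ equals $1,1,2,4$ for $n=3,4,5,6$, and equals $n$ for $n\ge7$.

*Proof:* Two words may share at most one point, and it must have different positions in them. So there are at most $n$ words, and for $n\ge7$ the translates of $\langle0,1,3\rangle$ in $\mathbb Z_n$ attain this. Two words need five points, and three words need six. On six points, each point lies in at most two words, so there are at most four. The words $\langle0,1,2\rangle$, $\langle3,4,0\rangle$, $\langle1,3,5\rangle$, $\langle2,5,4\rangle$ give the small values. □

## VII. DETERMINING THE VALUE OF $A_4(n,4,[1,1,1])$

### A. Odd Lengths

*Theorem 7.1:* There is a complete code of length 11 and of every odd length $n\ge19$.

*Proof:* Propositions 3.2, 3.3, 4.1, and 4.2 give regular complete codes of lengths
$$11,19,21,23,25,27,29,31,35,37,39,41,43,45,47,51,55,59 .$$
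Theorem 3.1 gives $33,49,53,57,61$ with $h=11$, and it gives $63$ with $v=h=21$.

There are also regular complete codes of all lengths $11^jv$, where $j\ge0$ and
$$v\in\{23,25,29,35,43,47,59,79,107,151,211\}.$$
Consecutive lengths $v<v^+$ in this infinite sequence satisfy $3v-2v^+\ge17$. The intervals $[2v+19,\,3v]$ therefore cover all odd $n\ge65$. So $n=2v+h$ with $19\le h\le v$, and Theorem 3.1 applies by induction. □

### B. Even Lengths

*Theorem 7.2:* $A_4(n,4,[1,1,1])=n(n-2)/2$ for $n=4$ and all even $n\ge10$.

*Proof:* As in [2, Lemma 21], delete a point from a complete code of length $n+1$. This removes $3n/2$ words and settles $n=10$ and $n\ge18$. Proposition 4.1 gives $n=4,14,16$.

For $n=12$ we use the tripling of [1]. On $\mathbb Z_4\times\mathbb Z_3$, put a code of length four on each set $\mathbb Z_4\times\{i\}$. Add the 48 words $\langle(x,i),(y,i+1),(z,i+2)\rangle$ with $i\in\{0,1,2\}$ and $x+y+z\equiv i\pmod4$. These 60 words satisfy (C1)–(C3). □

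### C. Lengths Five to Seven

The general formulas are now proved. What remains replaces the exhaustive search of [1] for $5\le n\le8$.

The following codes of lengths six and eight are from [1]. Here $abc$ stands for $\langle a,b,c\rangle$.

- 410, 051, 023, 205, 304, 530, 132, 241, 315, 524, 453.
- 710, 023, 204, 430, 045, 650, 507, 076, 125, 261, 351, 613, 137, 514, 146, 471, 372, 452, 627, 364, 743, 536, 765.

They have 11 and 23 words. Deleting the point 2 leaves 6 and 16 words, of lengths five and seven. We show that all four sizes are optimal.

By Proposition 3.1, a pair of points is of one of two kinds. It may be a *digon*, carrying just two opposite arcs with one label. Otherwise its arcs are parallel and have distinct labels, and we call it *heavy*, *light*, *single*, or *empty* according as it carries 3, 2, 1, or 0 arcs. Let $O(x)$ and $I(x)$ be the out- and in-neighbors of $x$ along pairs that are not digons.

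We write $(x,y,z)$ for a word with arcs $x\to y\to z\to x$, whatever its positions. Reversing all arcs and negating all labels turns a code into a code. We use two further observations.

*Triangle rule.* Suppose $xd$ is a digon of label $j$, and $(x,u,d)$, $(x,d,v)$, $(x,u,v)$ are words. Then $x$ has positions $j+1$, $j$, $j+2$ in them. In particular, $u\to v$ has label $j$ in the last word.

*Split count.* Partition the points into $Y$ and $Z$. Let $w(Y)$ count the words inside $Y$, and let $\deg y$ count the words through $y$. Counting the words that meet both parts gives
$$w(Y)+w(Z)=|\mathcal C|-\sum_{y\in Y}\deg y+\#\{\text{arcs inside }Y\}.\tag{1}$$

*Proposition 7.1:* A code of length 5, 6, or 7 has at most 6, 11, or 16 words, respectively.

*Proof:* **Length five.** With seven words, some $x$ lies in five. Then there is a word $(x,u,v)$ with $xu$ and $xv$ heavy, and both remaining points $d$ give words $(x,u,d)$ and $(x,d,v)$. By the triangle rule, $x$ has the same position in the two words $(x,u,d)$. This is impossible.

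**Length six.** With twelve words, each point has two outgoing and two incoming arcs of each label. It lies on at least two heavy pairs. If two of these have the same direction, its other three pairs carry two arcs each. So in all cases it lies on exactly two heavy pairs, and its other pairs carry two arcs.

For a 3-set $Y$, the right side of (1) is the number of heavy pairs in $Y$. Hence the heavy pairs form a hexagon on $\mathbb Z_6$. Every $\{x-1,x,x+1\}$ supports a word, while $\{0,2,4\}$ and $\{1,3,5\}$ do not. We may assume $x\to x+1$ for all $x$. The second word on $\{x,x+2\}$ has third point $x+3$ or $x-1$, so this pair is a digon. Counting arcs at $x$ shows that $\{x,x+3\}$ is a digon too, and that the three digons at $x$ have distinct labels.

Let $c_x$ be the label of $\{x,x+2\}$. The label of $\{x,x+3\}$ equals both $c_{x+2}$ and $c_{x+5}$, so $c_x=c\pm x$ for a constant $c$. The arc $x\to x+1$ has labels $c_x+1$ and $c_{x-1}+2$ in its words with $x+2$ and $x-1$. These differ, so $c_x=c-x$. Its third word would give it label $c_{x+1}-1$ or $c_{x+4}+1$, and both are already taken.

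**Length seven.** With 17 words, some $x$ lies in eight or nine. It has as many outgoing as incoming arcs. So either $|O(x)|=|I(x)|=3$, or $x$ lies on two digons and on two heavy pairs in each direction.

In the second case, the words at $x$ are the four $(x,u_i,v_k)$ together with $(x,u_i,d_i)$ and $(x,d_i,v_i)$ for $i=1,2$. Let $xd_i$ have label $j_i$. By the triangle rule, the position of $x$ in $(x,u_1,v_2)$ is both $j_1$ and $j_2+1$. Likewise $j_2=j_1+1$, a contradiction.

In the first case, the words $(x,u,v)$ fill the array $O(x)\times I(x)$, except perhaps for one cell. The labels of the arcs $u\to v$ extend to a Latin square. We may therefore index both sets by $\mathbb Z_3$ so that $u\to v$ has label $u+v$, and so that any unfilled cell is $(0,0)$.

At most two of the other words lie inside $O(x)$ or $I(x)$. Each of the rest has one *forward* arc, from $O(x)$ to $I(x)$, and one *backward* arc. A filled cell has room for one backward arc, which makes it a digon, or for two more forward arcs. Let $P$ be the set of filled cells that are not digons. By comparing labels, a word with its forward arc on $(u,v)\in P$ and its backward arc on a filled cell does one of two things:

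- it *serves* the digon $(u,v+1)$, using forward label $u+v+2$; or
- it serves the digon $(u-1,v)$, using forward label $u+v+1$.

Suppose all nine cells are filled. At least six words cross, so $|P|=3$, exactly six cross, and $I(x)$ supports a word. The sets $P$, $P+(0,1)$, $P-(1,0)$ partition the array, which forces $u+v$ to be a constant $c$ on $P$. The crossing words then contain all three arcs $v\to v+1$ of $I(x)$ with label $c$. So $I(x)$ cannot support a word.

Suppose $(0,0)$ is unfilled. At least seven words cross. This forces $|P|=4$ and three backward arcs on $(0,0)$, with distinct labels $\lambda$. The forward arcs of these three words lie on three different cells among $(0,1),(0,2),(1,0),(2,0)$. A forward label $f$ gives $\lambda=f-1$ in row 0 and $\lambda=f+1$ in column 0. The cell $(1,2)$ is in $P$ or is served, so the fourth cell of $P$ is $(1,2)$, $(1,1)$, or $(2,2)$. The last two cases are equivalent under reversal.

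- If it is $(1,2)$, then $(0,2)$ serves $(2,2)$ and $(1,0)$ serves $(1,1)$. Their remaining labels both give $\lambda=0$.
- If it is $(1,1)$, then $(0,2)$ again gives $\lambda=0$. Also $(2,0)\in P$, since nothing can serve it.
  - If $(0,1)$ is a digon, then $(2,0)$ serves $(2,1)$ and gives $\lambda=1$. But $(1,0)$ can give only $\lambda=0$ or $1$.
  - If $(1,0)$ is a digon, then $(2,0)$ serves it and $(0,1)$ serves $(2,1)$. Both give $\lambda=2$.

Each case repeats a value of $\lambda$. □

### D. Length Eight

*Proposition 7.2:* A code of length eight has at most 23 words.

*Proof:* Suppose there are 24 words. Then each point has three outgoing and three incoming arcs of each label. Join a pair carrying $m$ arcs by $3-m$ edges. This gives a cubic multigraph $G$. Balancing the arcs at a point leaves three types.

- *Type $\alpha$:* two heavy pairs in each direction, and three digons with distinct labels.
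- *Type $\beta$:* two heavy pairs in each direction, one digon, and one light pair in each direction. Both light pairs lack the label of the digon.
- *Plain:* no digon, and three heavy pairs in one direction. In the other direction there are three heavy pairs; or two heavy pairs, a light pair, and a single pair; or one heavy pair and three light pairs that lack distinct labels.

We need three facts.

**(F1)** At an $\alpha$-point $x$, call a path $v\to x\to u$ of heavy pairs *open* if $(x,u,v)$ is not a word, and *closed* otherwise. If $e$ words use two digons at $x$, then $6-e$ words use a digon at $x$, and $3+e$ of the four paths are closed. So either $e=1$ and no path is open, or $e=0$ and one path is open. In the latter case the six words on digons have $x$ twice in each position. The arcs $u\to v$ of the three closed paths then have distinct labels.

**(F2)** For complementary 4-sets, (1) reads
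$$w(Y)+w(Z)=6-\#\{\text{edges of }G\text{ inside }Y\}.$$
Three words in a 4-set share a point $x$. Two of them have the form $(x,u,d)$ and $(x,d,v)$, so $xd$ is a digon. Hence every 4-set spans an edge of $G$.

Call a 4-set *thin* if it spans just one edge; its complement is then thin too. Three words in a thin set must be $(x,u,d)$, $(x,d,v)$, $(x,u,v)$. The fourth triple is a transitive triangle with *long arc* $u\to v$, and the path $u\to d\to v$ is open. We call such a set *full*, with *middle* $d$. Of two complementary thin sets, one is full and the other contains two words. In particular, each contains a directed triangle of heavy pairs.

**(F3)** The number $s$ of plain points is at most the number of triangles of digons. If both numbers are zero, then every directed path of two non-digon pairs joining the ends of a digon spans a word.

To see this, we adapt the count of cyclic triangles in [10]. In each of the 32 triples that support no word, count its digons and empty pairs. Count also its points that have both others in $O$ or both in $I$. Share the count for a pair equally between its ends. An $\alpha$-point contributes $2+6$, a $\beta$-point $6+2$, and a plain point $9$, so the total is $64+s$. A triangle of digons contributes 3, and every other triple at most 2. A directed path across a digon contributes only 1. This proves (F3).

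**Reduction.** Let $a$ be the number of $\alpha$-points. The digons of each label form a matching that covers them all.

Suppose $s>0$. Since $\alpha$- and $\beta$-points lie on an odd number of digons, $s$ is even. By (F3) there are two triangles of digons, so $a\ge4$. If $a=5$, the only $\beta$-point would lie in all three matchings. So either $a=6$, or $a=4$ and the $\alpha$-points span five or six digons.

Suppose $s=0$. Then $G$ is simple. The light pairs form at most two directed cycles through the $\beta$-points, and the digon label is constant along each cycle. Some label thus occurs at no $\beta$-point. So $a$ is even, and each label occurs at an even number of $\beta$-points. Clearly $a\ne6$. If $a=2$, all six $\beta$-points have one label, and the two $\alpha$-points would be joined by two digons. Hence $a\in\{0,4,8\}$. If $a=4$, there is a light 4-cycle, and the $\alpha$-points carry a 4-cycle of digons.

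The following cases are therefore exhaustive.

**Case 1: a 4-set $Y$ spans six digons.** By (F2), no word lies inside $Y$ or its complement $Z$. Each $z\in Z$ lies on twelve arcs to or from $Y$, and hence in exactly three words with two points of $Y$. The words on a digon $yy'$ have third points in $O(y)\setminus O(y')$ and $O(y')\setminus O(y)$. So the four sets $O(y)$ are distinct. Writing $Z=\mathbb Z_4$, we may take them to be $01,02,03,12$ or $01,12,23,30$.

In the first pattern, the five overlapping pairs of sets already use each of 1 and 2 three times. Neither point is left for the digon between $03$ and $12$.

So let $O(y_i)=\{i,i+1\}$. The words on $y_iy_{i+1}$ have third points $i$ and $i+2$. The digons $y_iy_{i\pm1}$ use each point of $Z$ once. Hence the two third points on $y_iy_{i+2}$ are the ends of the open paths at both $y_i$ and $y_{i+2}$. Each of the pairs $02$ and $13$ is joined by a path through every $y_i$, two in each direction, and at most two of these can be closed. So $02$ and $13$ account for all four open paths.

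It follows that every pair in $Z$ is a digon. In a 4-set spanning six digons, disjoint digons have equal labels. But the triangle rule gives $02$ the label of $y_0y_1$ and gives $13$ the label of $y_1y_2$. These labels differ.

**Case 2: a 4-set $Y=\{a_1,a_2,p,q\}$ spans five digons, $p\to q$ is heavy, and $a\in\{4,8\}$.** Let $pp'$ and $qq'$ be the digons leaving $Y$. They have the same label as $a_1a_2$, say 0. Name the points so that $a_1p$ has label 1 and $a_1q$ has label 2.

We claim that $Y$ contains a word. Let $o$ be the only point of $O(p)$ in $Z$, and $i$ the only point of $I(q)$ in $Z$. If the claim fails, the three words on $p\to q$ have third points in $Z\setminus\{o,i\}$, so $o=i$. The labels force the word on $a_1\to p$ to be $(a_1,p,o)$, and the word on $q\to a_1$ to be $(q,a_1,i)$. The heavy pair $a_1o$ would then carry opposite arcs. This proves the claim.

By (F2), $w(Y)=1$ and $w(Z)=0$. If $a=8$, the claim also applies to $Z$, a contradiction. So $a=4$.

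The word in $Y$ uses two digons at some $a_k$. By (F1), all four arcs from $O(a_k)$ to $I(a_k)$ occur, and these two sets partition $Z$. Thus $Z$ has no light 4-cycle, and its points other than $p',q'$ are plain.

A plain point lies on at most one light pair lacking label 0. So, after possibly exchanging the names $p'$ and $q'$, there is a light path $b_1\to p'\to q'\to b_2$, and $b_1\to b_2$ is single. Therefore $O(a_k)=\{b_1,p'\}$, and $Z$ is a transitive tournament. The other point $a_l$ has $O(a_l)\ne O(a_k)$, since a word on $a_1a_2$ meets $Z$. It has at most one open path, so $O(a_l)=\{b_1,q'\}$. Both $a_k$ and $a_l$ now form words with the single pair $b_1b_2$, which is impossible.

**Case 3: $a=6$ and $s=2$.** The plain points $x,y$ form an empty pair. On the other six points, the digons form a prism and the heavy pairs form a hexagon. Every pair in $O(x)\times I(x)$ forms a word with $x$, and likewise for $y$.

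Let $k=|O(x)\cap O(y)|$. The six points split into a $K_{k,k}$ of heavy pairs and a $K_{3-k,3-k}$ of digons. Only $k=1$ is possible. But the two points outside a 4-cycle of the prism form a digon, not a heavy pair.

**Case 4: $s=0$, and Cases 1 and 2 do not apply.** The cube has a 4-set spanning no edge, contrary to (F2). The other five simple cubic graphs are listed here, with complementary thin sets.

- $2K_4$.
- $D$: two copies of $K_4$ minus an edge, joined by two edges. The central edges of the two copies lie in complementary thin sets.
- $M$: the points of $\mathbb Z_8$, joined at differences $\pm3$ and $4$. The sets $W_i=\{i,\ldots,i+3\}$ and $W_{i+4}$ are thin.
- $G_1$: a triangle $x_0x_1x_2$ and the edges $x_iy_i$, $y_ip$, $y_iq$. For $\{i,j,k\}=\{0,1,2\}$, the sets $A_k=\{p,q,x_i,x_j\}$ and $B_k=\{x_k,y_0,y_1,y_2\}$ are thin.
- $G_2$: triangles $a_1a_2a_3$ and $b_1b_2b_3$, and the edges $a_3b_3$, $a_1p$, $b_1p$, $a_2q$, $b_2q$, $pq$. Let $\rho$ exchange $a$ with $b$, and let $\sigma$ exchange $1$ with $2$ and $p$ with $q$. For $S=\{a_2,a_3,p,b_2\}$, the thin pairs are $S,\rho\sigma S$ and $\rho S,\sigma S$.

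By (F2), one of the two edges in a complementary pair of thin sets is a digon.

If $a=4$, the 4-cycle of $\alpha$-points has no chord, so $G=M$. The light 4-cycle then contains both edges of such a pair, a contradiction.

If $a=0$, the digons form a perfect matching. In $M$, $G_1$, and $G_2$, no perfect matching meets all the listed pairs. In $2K_4$ and $D$, some 4-set spanning at least five edges contains a light 4-cycle with a digon as a chord. It contains two words by (F3), contrary to (F2).

So $a=8$, and $G$ is $M$, $G_1$, or $G_2$. Note that a digon leaving a triangle of digons has the label of the opposite side.

*The graph $M$.* Let $T_i=\{i-1,i,i+1\}$. Each $W_i$ contains a directed triangle of heavy pairs, so no two consecutive $T_i$ are transitive. Four of the $W_i$ are full, and each of these contains a transitive triangle with long arc $\{i+1,i+2\}$. So we may assume that $T_i$ is directed for even $i$, and that each odd $i$ is a source or sink of $T_i$.

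The directions of the pairs $\{i,i+1\}$ then have period four, and the even points form a directed 4-cycle. Hence $T_5$ is a translate of $T_1$, with the translated long arc. Two complementary sets are then both full, which is impossible.

*The graph $G_1$.* Assume $p\to q$. Each $A_k$ contains a directed triangle of heavy pairs. So we may assume $q\to x_i\to p$ for $i=1,2$, and $p\to x_0\to q$. Then $A_0$ is not full, and $B_0$ is. As $x_0$ already has an open path, the middle of $B_0$ is $y_0$. The triangle $y_0y_1y_2$ is thus transitive with middle $y_0$, and $B_1,B_2$ cannot be full.

So $A_1$ and $A_2$ are full. By the triangle rule, the words $(x_1,p,q)$ and $(x_2,p,q)$ give $p\to q$ the labels of $x_0x_1$ and $x_0x_2$. In the third word on $p\to q$, this arc has the label of $x_1x_2$, which is that of $x_0y_0$. That word is $(p,q,y_i)$ for some $i$, and its labels force $i=0$. It uses two digons at $y_0$, contrary to (F1).

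*The graph $G_2$.* The digons $pq$ and $b_1b_2$ have equal labels, and so do $b_1p$ and $b_2b_3$. By symmetry and reversal, assume that $S$ is full and $p\to b_2$. Counting directions at $p$ and $b_2$, and applying the last assertion of (F1) at the middle, we obtain
$$b_3\to p,\qquad b_2\to a_1,\qquad\begin{cases}b_1\to a_2\to b_3&\text{if the middle is }a_2,\\ q\to a_3\to b_1&\text{if the middle is }a_3.\end{cases}\tag{2}$$
One of $\rho S$ and $\sigma S$ is also full. Let $(b_3,a_3,z)$ be the word on $b_3\to a_3$.

Suppose $\rho S$ is full. The common triangle $pa_2b_2$ of $S$ and $\rho S$ cannot have two long arcs, so it is directed. The middles are then $a_3$ and $b_3$. By (2), $I(a_3)=\{p,q\}$. So the word uses two digons at $a_3$ or at $b_3$, contrary to (F1).

Suppose $\sigma S$ is full. If $a_3$ is the middle of $S$, the path $q\to a_3\to b_1$ is closed. Then $b_1\to q$, and the middle of $\sigma S$ is $a_1$. Applying (2) to $\sigma S$ with all arcs reversed gives $a_1\to b_2$, which is false. By symmetry, $a_3$ is the middle of neither set.

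Now $b_1\to a_2$, so (2) for $\sigma S$ forces $q\to b_1$ and $b_3\to q$. Hence $O(a_3)=O(b_3)=\{p,q\}$, and $z$ must be $a_1$ or $a_2$. But all words on the digons $a_3a_1$ and $a_3a_2$ lie inside $\sigma S$ and $S$. This is the final contradiction. □

## VIII. SUMMARY

A code of length three and distance four has only one word. Together with Sections V–VII and the two values quoted from [2], this gives the theorem of [1].

*Main Theorem:* Let $n\ge3$.

i)
$$A_3(n,4,[2,1])=\begin{cases}n(n-2)/4,&n\equiv0\pmod2\\ n(n-1)/4,&n\equiv1\pmod4\\ (n-1)^2/4+\lfloor(n-3)/12\rfloor,&n\equiv3\pmod4.\end{cases}$$

ii)
$$A_4(n,3,[1,1,1])=\begin{cases}3,&n=3\\ n(n-1)-2,&n=5,6\\ n(n-1),&\text{otherwise.}\end{cases}$$

iii) For $n\notin\{9,13,15,17\}$,
$$A_4(n,4,[1,1,1])=\begin{cases}1,\ 6,\ 11,\ 16,\ 23,&n=3,5,6,7,8\text{ respectively}\\ n\lfloor(n-1)/2\rfloor,&\text{otherwise.}\end{cases}$$

iv)
$$A_4(n,5,[1,1,1])=\begin{cases}1,&n\le4\\ 2,&n=5\\ 4,&n=6\\ n,&n\ge7.\end{cases}$$

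## IX. CONCLUSION

The optimal codes of weight three can be obtained without any existence theorem for designs. A single local exchange accounts for the term $\lfloor(n-3)/12\rfloor$, and one recursion suffices for each of the quaternary distances three and four. The only computer results on which the proof depends are the two values quoted from [2]. The four lengths left open in [1] are not settled here.
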